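# The Breakdown Points of M-Estimators of Separable Scatter

Claude

*Autonomous unpublished manuscript*

## Summary

For observations which are $p\times q$ matrices, $p\ge q$, the scatter is often modeled as a Kronecker product. Two $t$ likelihoods are in use for fitting this model robustly, but their breakdown points have remained unknown. For fixed degrees of freedom $\nu$ they are shown here to be $\min(q,\nu)/(\nu+pq)$ and $\min(q,\nu+q-1)/(\nu+p+q-1)$, whether or not the center is estimated. For a known center, the supremum of the breakdown points of all geodesically convex M-estimators is then found for every $p$ and $q$. It equals $q/p$ when $p\ge2q$, and it equals $1/2$ precisely when $p=q$ or $p-q$ divides $q$. Finally, for square matrices of order at least three, an explicit convex M-estimator is shown to have the largest finite sample breakdown point possible for an equivariant estimator, at every sample size $n\ge3$.

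## 1. Introduction.

The monotone M-estimators of multivariate scatter are easy to compute, but they tolerate little contamination. In dimension $p$, Maronna (1976) bounded their breakdown points by $1/(p+1)$, and Stahel (1981) gave the bound $1/p$ for a wider class. Exact values were obtained by Tyler (1986) and by Dümbgen and Tyler (2005).

Less is known for matrix observations with separable scatter, that is, scatter which is the Kronecker product of a row factor and a column factor. Wiesel (2012) showed that geodesic convexity carries over to this model. Soloveychik and Trushin (2016) gave sample sizes at which the separable version of Tyler's (1987) estimator exists and is unique. The matrix-variate $t$ likelihood was used by Thompson *et al.* (2020) and by Ma, Zhao and Wang (2021), and experiments indicate that it withstands more outliers than the multivariate $t$ likelihood. A recent preprint (arXiv:2509.25957) notes that the breakdown point has been established neither for this method nor for the one based on the separable multivariate $t$. A breakdown point near $1/2$ has been proved by Mayrhofer, Radojičić and Filzmoser (2025) for the matrix minimum covariance determinant, which is defined by a search over subsets.

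This paper answers two questions. What are the breakdown points of the two $t$ estimators? And what replaces the bound $1/p$ when the observations are matrices?

Section 3 answers the first question for fixed degrees of freedom (Theorem 3.1). Section 4 introduces a family of convex M-estimators based on the minors of the observations, finds their breakdown points (Theorem 4.1), and shows that no convex M-estimator exceeds the supremum for this family (Theorem 4.2). The supremum depends only on $p/q$, but it is not monotone in this ratio. Section 5 treats samples which may be much smaller than the dimension (Theorem 5.1). Section 6 contains some remarks, and the longer proofs are in the appendix.

## 2. Background.

*2.1 M-estimators of separable scatter.* Let $X=(X_1,\ldots,X_n)$ be a sample of real $p\times q$ matrices, with $p\ge q\ge1$ and $p\ge2$. Write the scatter as $\sigma^2B\otimes A$, where $\sigma>0$ and $A,B$ are positive definite of orders $p,q$ and have determinant one. The pair $(A,B)$ is called the shape. An M-estimate is a global minimizer of

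$$L=\sum_{i=1}^n\rho(Z_i)+npq\log\sigma,\qquad Z_i=\sigma^{-1}A^{-1/2}(X_i-M)B^{-1/2},\tag{2.1}$$

where $\rho$ is real valued. An M-estimate of shape is obtained by fixing $\sigma=1$. Except in Section 3, the center $M$ is known and is taken to be zero. An M-estimator of either kind is called *convex* if its loss satisfies the following condition.

**Condition 2.1.**

(i) $\rho(PZQ)=\rho(Z)$ for all orthogonal $P$ and $Q$.

(ii) $\rho(e^{tU}Ze^{tV})$ is convex in $t$ for all $Z$ and all symmetric $U,V$ of trace zero.

Part (ii) says that $L$ is geodesically convex in the shape. Part (i) makes the estimator *equivariant*: if $\det G=\det H=1$ and each $X_i$ is changed to $GX_iH'$, then the estimates $(A,B,\sigma)$ are changed to $(GAG',HBH',\sigma)$.

*2.2 Finite sample breakdown.* The replacement model of Donoho and Huber (1983) is used. Call an estimator *$m$-stable* at $X$ if there is a compact set $\Omega$ of parameters with the following property: for every sample differing from $X$ in at most $m$ places, an estimate exists and all estimates lie in $\Omega$. The finite sample breakdown point $\epsilon_n^*(X)$ is the least $m/n$ for which $m$-stability fails.

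The estimator is said to have *breakdown point* $\delta$ if there is a constant $C$ such that $|\epsilon_n^*(X)-\delta|\le C/n$ for all $n$ and almost all $X$. Here "almost all" refers to Lebesgue measure, and so covers sampling from any density. The replacement values are never restricted.

The first lemma is an instance of the group argument of Davies and Gather (2005).

**Lemma 2.1.** *Suppose an unbounded family of pairs $(G,H)$ with $\det G=\det H=1$ satisfies $GX_iH'=X_i$ for $1\le i\le k$. Then no equivariant estimator is $m$-stable at $X$ for $m=\lceil(n-k)/2\rceil$.*

**Proof:** Apply $(G,H)$ to $m$ of the last $n-k$ observations. The resulting sample and its image under $(G,H)^{-1}$ both differ from $X$ in at most $m$ places. Stability would make $\Omega$ meet its own image under every member of the family. This is impossible for a compact $\Omega$. $\square$

Taking $k=0$ gives $\epsilon_n^*(X)\le\lceil n/2\rceil/n$ for every equivariant estimator.

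## 3. The Breakdown Points of the $t$ Estimators.

Fix $\nu>0$, and let $\|Z\|$ denote the Frobenius norm. The separable multivariate $t$ likelihood, with a factor $\nu^{1/2}$ absorbed in $\sigma$, and the matrix-variate $t$ likelihood correspond respectively to

$$\rho(Z)=\tfrac12(\nu+pq)\log(1+\|Z\|^2),\qquad \rho(Z)=\tfrac12(\nu+p+q-1)\log\det(I+Z'Z).$$

Let $\Phi(Z)\in\mathbb R^D$ list the minors of $Z$ of orders $0,1,\ldots,d$, the minor of order zero being $1$. By the Cauchy–Binet formula, both losses have the form $K\log\|\Phi(Z)\|$. For the first, $d=1$ and $K=\nu+pq$. For the second, $d=q$ and $K=\nu+p+q-1$. Both satisfy Condition 2.1, since $\|\Phi(e^{tU}Ze^{tV})\|^2$ is a positive combination of exponentials in $t$.

The minors are linearly independent polynomials. Moreover, each minor of $Z_i$ is a linear combination of minors of $X_i$ of no higher order. Each $\theta=(M,A,B,\sigma)$ therefore determines an invertible matrix $T_\theta$, not depending on the data, such that $\Phi(Z_i)=T_\theta\Phi(X_i)$. For $d=1$ these are the homogeneous coordinates used by Kent and Tyler (1991). Using the operator norm, put

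$$N_+=\log\|T_\theta\|_{\rm op},\qquad N_-=\log\|T_\theta^{-1}\|_{\rm op}.$$

The next lemma and those of Section 4 are proved in the appendix.

**Lemma 3.1.** *The functions $N_+$ and $N_-$ are non-negative, the sublevel sets of $N_++N_-$ are compact, and*

$$-pq\log\sigma\le(pq/d)N_+-qN_-+q\log3 .$$

**Theorem 3.1.** *With the center either known or estimated, the breakdown points of the separable multivariate $t$ estimator and of the matrix-variate $t$ estimator are, respectively,*

$$\frac{\min(q,\nu)}{\nu+pq}\qquad\text{and}\qquad\frac{\min(q,\nu+q-1)}{\nu+p+q-1}.$$

**Proof:** Both values can be written as $\delta=\min\{q/K,\ 1-pq/(dK)\}$.

For almost all $X$, any $D$ of the vectors $\Phi(X_i)$ are linearly independent. There is then an $\eta>0$ such that, for every matrix $T$, fewer than $D$ indices have $\|T\Phi(X_i)\|<\eta\|T\|_{\rm op}$. On the other hand, every matrix $Y$ satisfies $\|T_\theta\Phi(Y)\|\ge e^{-N_-}\|\Phi(Y)\|$.

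Let $\theta_0=(0,I,I,1)$ and suppose $m+D<n\delta$. After any $m$ replacements, these bounds and Lemma 3.1 give

$$L(\theta)-L(\theta_0)\ge\{K(n-m-D)-npq/d\}N_++\{nq-K(m+D)\}N_--C,$$

where $C$ does not depend on the replacements. Both coefficients are positive. The minimum is thus attained, and only within a fixed compact set.

For the converse, use matrix versions of the two contaminations in Tyler (1986). First replace $m$ observations by zero, and take $\theta=(0,I,I,e^{-t})$. As $t\to\infty$,

$$L(\theta)\le\{(n-m)Kd-npq\}t+O(1).$$

Hence no minimizer exists if $m/n>1-pq/(dK)$.

Next replace $m$ observations by a matrix whose only nonzero entry is $e^t$, in the last row. Uniformly on any compact set of parameters, $L=mKt+O(1)$. Take instead $M=0$, $B=I$ and $\sigma^2A={\rm diag}(1,\ldots,1,e^{2t})$. All the $Z_i$ then remain bounded, and $L=nqt+O(1)$. So stability also fails if $m/n>q/K$. $\square$

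For $q=1$ and a known center, this agrees with the formula of Tyler (1986). For $\nu=1$, the matrix-variate $t$ likelihood is a reparametrization of the Grassmannian likelihood of Auderset, Mazza and Ruh (2008), who give an existence criterion for it.

Over all $\nu$, the largest values in Theorem 3.1 are $1/(p+1)$ and $q/(p+q)$. The next section determines how much more a convex loss can achieve.

## 4. The Highest Breakdown Point of a Convex M-Estimator.

Let $C_k(Z)$ be the array of minors of $Z$ of order $k$. Then $\|C_k(Z)\|^2$ is the $k$th elementary symmetric function of the squared singular values of $Z$. For weights $c_1,\ldots,c_q\ge0$, define

$$\rho_c(Z)=\sum_{1\le k\le{\rm rank}\,Z}c_k\log\|C_k(Z)\|.\tag{4.1}$$

The corresponding M-estimator of shape will be called the *compound estimator*. The weights are *admissible* if $c_k>0$ for some $k<q$, or if $q=1$ and $c_1>0$.

The choice $c=(1,0,\ldots,0)$ gives the separable Tyler estimator. The choice $c=(0,\ldots,0,1)$ gives the Grassmannian likelihood of the column spaces, which does not involve $B$. In general, (4.1) is a function of the kind studied by Kempf and Ness (1979), and related weighted sums occur in operator scaling (Franks, 2018).

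The analysis is based on slopes at infinity, as in Auderset, Mazza and Ruh (2008) and Kapovich, Leeb and Millson (2009). A *direction* is a nonzero pair $\xi=(U,V)$ of symmetric matrices of trace zero. Let $a_1\ge\cdots\ge a_p$ and $b_1\ge\cdots\ge b_q$ be their eigenvalues, and define

$$\lambda_i(\xi)=\lim_{t\to\infty}t^{-1}\rho_c(e^{tU}X_ie^{tV}),\qquad \Lambda(\xi)=\sum_kc_k\sum_{j\le k}(a_j+b_j).$$

Also let

$$S(j)=\sum_kc_k\min(j,k),\qquad f(j)=S(j)-jS(q)/p,\qquad g(j)=S(j)-jS(q)/q .$$

Summation by parts gives

$$\Lambda(\xi)=\sum_{j<p}(a_j-a_{j+1})f(j)+\sum_{j<q}(b_j-b_{j+1})g(j).\tag{4.2}$$

The same expression with $f(p-j)$ and $g(q-j)$ in place of $f(j)$ and $g(j)$ equals $\Lambda(-\xi)$. For admissible weights, all the values of $f$ and $g$ in (4.2) are positive. The minimum of $\Lambda(\xi)/\Lambda(-\xi)$ is then

$$\kappa_c=\min\Big\{\min_{0<j<p}\frac{f(j)}{f(p-j)},\ \min_{0<j<q}\frac{g(j)}{g(q-j)}\Big\}.$$

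**Lemma 4.1.**

*(i) For every $Z$, the function $\rho_c(e^{tU}Ze^{tV})$ is convex and analytic in $t$, with derivative between $-\Lambda(-\xi)$ and $\Lambda(\xi)$.*

*(ii) Suppose $\sum_{i\in J}\lambda_i(\xi)>m\Lambda(-\xi)$ for every direction $\xi$ and every set $J$ of $n-m$ indices. Then the compound estimator is $m$-stable at $X$, and it is unique after any $m$ replacements.*

The direction in Lemma 4.1.ii may be adapted to the good observations. The next lemma limits what this can accomplish. For a vector $v$, write $\Gamma(v)=\sum_{j<l}|v_j-v_l|$.

**Lemma 4.2.** *For almost all $X$, the following hold simultaneously for all directions.*

*(i) $\lambda_i(\xi)=\Lambda(\xi)$ except for at most $n_0=\binom p2+\binom q2$ indices.*

*(ii) If $c_1=\cdots=c_q=1$, then $\sum_{i=1}^n\{\Lambda(\xi)-\lambda_i(\xi)\}\le\Gamma(a)+\Gamma(b)$.*

One type of outlier suffices for the upper bounds. Write $e^{ta}$ and $e^{tb}$ for the diagonal matrices with entries $e^{ta_j}$ and $e^{tb_j}$. Let $E$ be the $p\times q$ matrix whose last $q$ rows form the identity and whose other rows vanish, and put

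$$Y_t=e^{-ta}Ee^{-tb}.\tag{4.3}$$

The logarithms of its singular values are $-t(a_{p+1-j}+b_{q+1-j})$, $1\le j\le q$. The shape $(e^{-2ta},e^{-2tb})$ standardizes $Y_t$ to $E$.

**Theorem 4.1.** *For admissible weights, the compound estimator has breakdown point $\kappa_c/(1+\kappa_c)$.*

**Proof:** By Lemmas 4.1 and 4.2.i, the estimator is $m$-stable at almost all $X$ whenever $(n-m-n_0)\kappa_c>m+n_0$.

Conversely, choose a diagonal direction with $\Lambda(\xi)=\kappa_c\Lambda(-\xi)$, and replace $m$ observations by $Y_t$. On a compact set of shapes, $L=mt\Lambda(-\xi)+O(1)$. At $(e^{-2ta},e^{-2tb})$, Lemma 4.1.i gives $L\le(n-m)t\Lambda(\xi)+O(1)$. Stability therefore fails if $m>\kappa_c(n-m)$. $\square$

For example, the separable Tyler estimator has $f(j)=1-j/p$ and $g(j)=1-j/q$, and so its breakdown point is $1/p$.

To describe the best possible value, suppose $p>q$, and let $r=p-q$, $\ell=\lceil q/r\rceil$ and $s=q-(\ell-1)r$. Thus $0<s\le r$ and $\ell r=p-s$. Define the polynomial

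$$\Psi(\kappa)=(1+\kappa)\,r\Big\{\frac1p\sum_{k=1}^{\ell}k\kappa^{2(\ell-k)}-\frac1q\sum_{k=1}^{\ell-1}k\kappa^{2(\ell-k)-1}\Big\}.$$

Direct evaluation gives

$$\Psi(0)=1-s/p,\qquad \Psi(1)=1+s(r-s)/(pq).\tag{4.4}$$

Hence $\Psi(\kappa)=1$ has a solution in $(0,1]$.

**Lemma 4.3.** *Let $p>q$, and let $\kappa\in(0,1]$ satisfy $\Psi(\kappa)=1$.*

*(i) There is a direction whose eigenvalues satisfy*

$$a_j+b_j=-\kappa(a_{p+1-j}+b_{q+1-j}),\qquad1\le j\le q.$$

*(ii) There are admissible weights with $\kappa_c\ge\kappa$ if $p<2q$ or $q=1$. In the remaining cases, for every $\eta>0$ there are admissible weights with $\kappa_c>\kappa-\eta$.*

**Theorem 4.2.** *For $p>q$, the equation $\Psi(\kappa)=1$ has exactly one solution in $(0,1]$. Let $\kappa$ be this solution, let $\kappa=1$ for $p=q$, and put $\delta(p,q)=\kappa/(1+\kappa)$.*

*(i) Every convex M-estimator satisfies $\epsilon_n^*(X)\le\delta(p,q)+1/n$ at every sample of matrices of rank $q$.*

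*(ii) The supremum of the breakdown points of the compound estimators is $\delta(p,q)$. It is attained if $p<2q$ or $q=1$.*

*(iii) $\delta(p,q)=q/p$ for $p\ge2q$. Moreover, $\delta(p,q)=1/2$ if and only if $p=q$ or $p-q$ divides $q$.*

**Proof:** For $p>q$, let $\kappa$ at first be any solution in $(0,1]$.

(i) For $\kappa=1$, apply Lemma 2.1. Suppose then that $\kappa<1$, so that $p>q$. By Condition 2.1.i, a matrix of rank $q$ has loss $F(z)$, where $z\in\mathbb R^q$ lists the logarithms of its singular values. Apply Condition 2.1.ii to a diagonal $Z$, with $V=0$ and $U={\rm diag}(w_1,\ldots,w_q,-\sum w_j,0,\ldots,0)$. This shows that $F$ is convex on all of $\mathbb R^q$, and hence bounded on bounded sets.

Assume $m$-stability. By equivariance, it may be supposed that $(I,I,\sigma_0)$ is an estimate for the original sample. After a rotation, it may also be supposed that every leading principal minor of every $X_i$ is nonzero. Take $a,b$ from Lemma 4.3.i, and put $x_j=a_j+b_j$ and $\theta(t)=(e^{-2ta},e^{-2tb},\sigma_0)$.

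Replace $m$ observations by $Y_t$, and let $\hat\theta_t\in\Omega$ be an estimate for the new sample. By (4.3) and Lemma 4.3.i, the loss of $Y_t$ at $\hat\theta_t$ is

$$\phi_t=F(tx/\kappa+u_t),$$

with $u_t$ bounded.

For a good observation, $\log\|C_k(e^{ta}X_ie^{tb})\|=t(x_1+\cdots+x_k)+O(1)$ for each $k$. Since $\|C_k\|$ is within a constant factor of the product of the $k$ largest singular values, the loss of $X_i$ at $\theta(t)$ is $F(tx+v_{i,t})$ with $v_{i,t}$ bounded. By convexity,

$$F(tx+v_{i,t})\le\kappa\phi_t+(1-\kappa)F\Big(\frac{v_{i,t}-\kappa u_t}{1-\kappa}\Big)=\kappa\phi_t+O(1).\tag{4.5}$$

For the original sample, $L(\theta(t))$ is convex and is minimized at $t=0$. It is not constant for $t\ge0$, since all estimates lie in $\Omega$. It therefore tends to infinity, and (4.5) gives $\phi_t\to\infty$. For the contaminated sample,

$$m\phi_t-O(1)\le L(\hat\theta_t)\le L(\theta(t))\le(n-m)\kappa\phi_t+O(1).$$

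Hence $m\le\kappa(n-m)$, which proves (i).

(ii) For $p>q$, combine (i), Theorem 4.1 and Lemma 4.3.ii. Since every solution $\kappa$ gives the same supremum, the solution is unique. For $p=q$, the weights $c_k=1$ give $f(j)=g(j)=j(p-j)/2$, and so $\kappa_c=1$.

(iii) If $p\ge2q$, then $\ell=1$ and $\kappa=q/r$. The last assertion follows from (4.4). $\square$

Thus the supremum is $1/2$ at $p/q=3/2$ and at $p/q=2$, where the best matrix-variate $t$ estimators reach $2/5$ and $1/3$. At the intermediate ratio $5/3$, the equation becomes $3\kappa^3-2\kappa^2+\kappa=3/2$, and the supremum is about $0.476$.

The compound estimators also estimate the intended parameter, with no moment assumptions. The following result, proved in the appendix, includes all matrix elliptical densities.

**Theorem 4.3.** *Let the $X_i$ be independent with a common density. Suppose that, for some shape $(A_0,B_0)$, the law of $A_0^{-1/2}X_iB_0^{-1/2}$ is invariant under left and right orthogonal transformations. Then every compound estimator with admissible weights converges almost surely to $(A_0,B_0)$.*

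## 5. Small Samples in High Dimension.

The lower bounds obtained so far need $n$ to be large compared with the dimensions. Separable models, however, are often chosen because $n$ is small. For equal weights, Lemma 4.2.ii gives a correction which is at most $p/q$ observations.

**Theorem 5.1.** *Let $c_1=\cdots=c_q=1$. The following hold for almost all $X$.*

*(i) If $p>q$, the compound estimator is $m$-stable, and is unique after any $m$ replacements, whenever*

$$m<\frac{n(q+1)}{2p}-\frac{p-1}{q}.$$

*Its breakdown point is $(q+1)/(2p)$.*

*(ii) If $p=q$, stability and uniqueness hold whenever $m<n/2-1$.*

*(iii) If $p=q\ge3$ and $n\ge3$, then $\epsilon_n^*(X)=\lfloor(n-1)/2\rfloor/n$. No equivariant estimator, convex or not, has a larger value at $X$.*

**Proof:** Here $g(j)=j(q-j)/2$ and $f(j)=j(p-j)h(j)$. With $r=p-q$ and $0<j<p$,

$$h(j)=\frac12-\frac{r(r-1)}{2p(p-j)}\quad(j\le q),\qquad h(j)=\frac{q(q+1)}{2pj}\quad(j\ge q).$$

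In particular, $h$ is non-increasing.

The summands in Lemma 4.2.ii are non-negative. So for any set $J$ of $n-m$ indices,

$$\sum_{i\in J}\lambda_i(\xi)\ge(n-m)\Lambda(\xi)-\Gamma(a)-\Gamma(b).$$

Now $\Gamma(a)=\sum_j(a_j-a_{j+1})j(p-j)$, and similarly for $b$. Comparing coefficients with (4.2), the hypothesis of Lemma 4.1.ii holds provided

$$(n-m)h(p-1)-mh(1)>1\qquad\text{and}\qquad n-2m>2.\tag{5.1}$$

For $p>q$, one has $h(p-1)=q(q+1)/\{2p(p-1)\}$ and $h(1)+h(p-1)=q/(p-1)$. The first inequality in (5.1) is then the one stated in (i), and it implies the second. The breakdown point follows from Theorem 4.1, since $\kappa_c=h(p-1)/h(1)$. For $p=q$, $h$ is identically $1/2$, which gives (ii).

The lower bound in (iii) follows from (ii). For the upper bound, note that $X_2X_1^{-1}$ has distinct complex eigenvalues for almost all $X$. Since $p\ge3$, $\mathbb R^p$ is the direct sum of two nonzero subspaces invariant under this matrix, say of dimensions $d_1$ and $d_2$. Let $G$ multiply them by $e^{td_2}$ and $e^{-td_1}$ respectively, and let $H'=X_1^{-1}G^{-1}X_1$. These pairs have determinant one, are unbounded in $t$, and fix both $X_1$ and $X_2$. Apply Lemma 2.1 with $k=2$. $\square$

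## 6. Concluding Remarks.

The two $t$ likelihoods differ in their response to outliers of low rank. Under the separable multivariate $t$ loss, a distant matrix of rank one exerts as much pull as one of full rank, and all of that pull can be directed at a single row. The matrix-variate $t$ loss bounds the pull of each singular value separately. The compound losses allow the pull to be divided among the singular values, and Theorem 4.2 gives the limit of what any convex loss can gain in this way.

A compound estimate of shape can be completed by taking the scale proportional to the median of $\|A^{-1/2}X_iB^{-1/2}\|$. For $m<n/2$, this median lies between two of its values at good observations, so $m$-stability is preserved. Evaluating (4.1) requires only the singular values of each $Z_i$.

Two problems are not treated here. Theorem 3.1 does not cover the estimation of $\nu$. The optimality results of Sections 4 and 5 assume a known center, unlike the result of Mayrhofer, Radojičić and Filzmoser (2025). For square matrices, though, Theorem 3.1 shows that the matrix-variate $t$ estimator with $\nu=1$ has breakdown point $1/2$ with the center estimated.

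## 7. Appendix: Remaining Proofs.

**Proof of Lemma 3.1:** Put $G=\sigma^{-1}A^{-1/2}$ and $H=B^{-1/2}$, and let

$$\tau=-pq\log\sigma=q\log\det G+p\log\det H.$$

The blocks of $T_\theta$ and $T_\theta^{-1}$ belonging to minors of order at most one are

$$\begin{pmatrix}1&0\\-{\rm vec}(GMH)&H\otimes G\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&0\\{\rm vec}\,M&(H\otimes G)^{-1}\end{pmatrix}.$$

This gives the first two assertions.

Let $d=1$, and let $a_j$ and $b_j$ denote the logarithms of the singular values of $G$ and $H$, in decreasing order. Since $p\ge q$,

$$\tau\le pq(a_1+b_1)-q(a_1-a_p)-p(b_1-b_q)\le(pq-q)(a_1+b_1)+q(a_p+b_q).$$

Here $a_1+b_1\le N_+$. Also, each of $1$, $\|M\|$ and $\|(H\otimes G)^{-1}\|_{\rm op}$ is at most $\exp(N_+-a_p-b_q)$. Therefore $a_p+b_q\le N_+-N_-+\log3$, and the inequality follows.

Let $d=q$. Up to order and signs, $\Phi(Z)$ lists the maximal minors of the matrix obtained by placing $Z$ above $I$. Moreover,

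$$\begin{pmatrix}Z_i\\I\end{pmatrix}=W\begin{pmatrix}X_i\\I\end{pmatrix}H,\qquad W=\begin{pmatrix}G&-GM\\0&H^{-1}\end{pmatrix}.$$

So $T_\theta$ has the singular values of $(\det H)\,C_q(W)$. Let $\gamma_1\ge\cdots\ge\gamma_{p+q}$ be the logarithms of the singular values of $W$. Their sum is $\log\det G-\log\det H$, and

$$N_+=\sum_{j\le q}\gamma_j+\log\det H,\qquad N_-=-\sum_{j>p}\gamma_j-\log\det H.$$

It follows that $pN_+-qN_--\tau=p\sum_{j\le q}\gamma_j-q\sum_{j\le p}\gamma_j\ge0$. $\square$

**Proof of Lemma 4.1:** (i) Use eigenbases of $U$ and $V$. For $k\le{\rm rank}\,Z$, the quantity $\|C_k(e^{ta}Ze^{tb})\|^2$ is a nonzero non-negative combination of functions $e^{2t\mu}$. Each $\mu$ is a sum of $k$ entries of $a$ and $k$ entries of $b$. Half the logarithm of this combination is convex and analytic, and its derivative lies between the least and the greatest possible $\mu$. These two values have zero between them, so the bounds are unaffected by the omission of the terms with $k>{\rm rank}\,Z$. Multiply by $c_k$ and sum.

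(ii) For each $J$, consider on the unit sphere of directions the continuous functions

$$t^{-1}\sum_{i\in J}\{\rho_c(e^{tU}X_ie^{tV})-\rho_c(X_i)\}-m\Lambda(-\xi).$$

By convexity they are non-decreasing in $t>0$, and their limit is positive. By compactness, there is a $t_0$ such that they are positive for all $t\ge t_0$, all unit $\xi$ and all $J$.

By (i), each replacement changes the objective by at least $-t\Lambda(-\xi)$ along the ray. Hence $L(e^{-2tU},e^{-2tV})>L(I,I)$ for $t\ge t_0$, whatever the replacements. These rays cover all shapes, which proves stability.

If there were two minimizers, $L$ would be constant on the geodesic segment joining them. By analyticity it would be constant on the whole geodesic, contradicting the boundedness just proved. $\square$

**Proof of Lemma 4.2:** The proof starts from a transversality argument of the type due to Kleiman (1974).

Almost every sample consists of matrices of rank $q$. Write $U=P\,{\rm diag}(a)P'$ and $V=Q\,{\rm diag}(b)Q'$ with $P,Q$ orthogonal. Gaussian elimination gives

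$$Z_i:=P'X_iQ=L_i\Pi_iR_i .$$

Here $L_i$ is invertible and lower triangular, and $R_i$ is invertible and upper triangular. The matrix $\Pi_i$ has ones at the positions $(\pi_i(j),j)$ and zeros elsewhere, for an injection $\pi_i$ of $\{1,\ldots,q\}$ into $\{1,\ldots,p\}$.

The matrices $e^{ta}L_ie^{-ta}$ and $e^{-tb}R_ie^{tb}$ and their inverses remain bounded as $t\to\infty$. Therefore

$$\lambda_i(\xi)=\sum_kc_k\,\{\text{sum of the $k$ largest of the numbers }a_{\pi_i(j)}+b_j\}.\tag{7.1}$$

For each of the finitely many choices of $(\Pi_1,\ldots,\Pi_n)$, consider the smooth map

$$(P,Q,L_1,R_1,\ldots,L_n,R_n)\mapsto(PL_i\Pi_iR_iQ')_{i\le n}.$$

By Sard's theorem, almost every $X$ is a regular value of all these maps. Fix such an $X$. Whatever $P$ and $Q$ may be, surjectivity of the differential implies that every $n$-tuple of $p\times q$ matrices has the form

$$(GZ_i+Z_iH+G_iZ_i+Z_iH_i)_{i\le n},\tag{7.2}$$

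with $G_i$ lower triangular, $H_i$ upper triangular, and $G,H$ common to all $i$.

For a threshold $\omega\ge0$, define the spaces of square matrices

$$\mathcal A=\{G:G_{uv}=0\text{ if }a_u-a_v>\omega\},\qquad \mathcal B=\{H:H_{lj}=0\text{ if }b_j-b_l>\omega\}.$$

The space $\mathcal A$ contains the lower triangular matrices and is closed under multiplication by them on either side. The same holds for $\mathcal B$ and the upper triangular matrices. Consequently

$$\mathcal V_i:=\mathcal AZ_i+Z_i\mathcal B=L_i(\mathcal A\Pi_i+\Pi_i\mathcal B)R_i .$$

The codimension $d_i(\omega)$ of $\mathcal V_i$ is thus the number of positions $(u,j)$ with the following two properties. First, $a_u-a_{\pi_i(j)}>\omega$. Second, either $u$ is outside the range of $\pi_i$, or $u=\pi_i(l)$ with $b_j-b_l>\omega$.

By (7.2), the linear map $(G,H)\mapsto(GZ_i+Z_iH\bmod\mathcal V_i)_{i\le n}$ is onto. Its kernel contains $\mathcal A\times\mathcal B$, and so

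$$\sum_id_i(\omega)\le\#\{(u,v):a_u-a_v>\omega\}+\#\{(j,l):b_j-b_l>\omega\}.\tag{7.3}$$

For given $P$ and $Q$, this holds for all non-increasing vectors $a$ and $b$.

(i) Apply (7.3) with $\omega=0$ and with any strictly decreasing vectors. The right side is $n_0$, and $d_i(0)\ge1$ unless $\pi_i(j)=j$ for all $j$. In the latter case, (7.1) gives $\lambda_i(\xi)=\Lambda(\xi)$.

(ii) Integrating (7.3) over $\omega\ge0$ gives $\sum_i\{D_1(\pi_i)+D_2(\pi_i)\}\le\Gamma(a)+\Gamma(b)$, where

$$D_1(\pi)=\sum_{j<l}\big(\min\{a_{\pi(l)}-a_{\pi(j)},\,b_j-b_l\}\big)_+,\qquad D_2(\pi)=\sum_{u\notin{\rm range}\,\pi}\ \sum_j(a_u-a_{\pi(j)})_+ .$$

It remains to show that $\Lambda(\xi)-\lambda_i(\xi)\le D_1(\pi)+D_2(\pi)$ for $\pi=\pi_i$.

For $v\in\mathbb R^q$, let $W(v)$ be the total, over $k$, of the sums of the $k$ largest entries of $v$. Then $W(v)=\frac12\Gamma(v)+\frac12(q+1)\sum v_j$. Write $a_\pi=(a_{\pi(1)},\ldots,a_{\pi(q)})$ and $a^0=(a_1,\ldots,a_q)$. The identity $|y-x|=|x|+y-2(\min\{x,y\})_+$, valid for $y\ge0$, gives

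$$\lambda_i(\xi)=W(a_\pi+b)=W(a_\pi)+W(b)-D_1(\pi).$$

Since $\Lambda(\xi)=W(a^0)+W(b)$, it suffices to prove $W(a^0)-W(a_\pi)\le D_2(\pi)$.

Both sides are linear on the cone of non-increasing vectors $a$, and both vanish on constants. So take $a$ to consist of $k$ ones followed by zeros, and let $e$ of these ones lie in the range of $\pi$. Then

$$W(a^0)-W(a_\pi)=\sum_{j=e+1}^{\min(k,q)}(q+1-j)\le(k-e)(q-e)=D_2(\pi).\qquad\square$$

**Proof of Lemma 4.3:** (i) Define $\alpha^j\in\mathbb R^p$ and $\beta^j\in\mathbb R^q$ by

$$\alpha^j_u=1(u\le j)-j/p,\qquad\beta^j_u=1(u\le j)-j/q.$$

Let $v^*$ denote $-v$ written in reverse order. Then $(\alpha^j)^*=\alpha^{p-j}$ and $(\beta^j)^*=\beta^{q-j}$. Put

$$a=\sum_{k=1}^{\ell}\kappa^{2(\ell-k)}\alpha^{kr},\qquad b=\sum_{k=1}^{\ell-1}\kappa^{2(\ell-k)-1}\beta^{q-kr}.$$

These vectors are non-increasing and have sum zero, and $a\ne0$. It must be shown that $w_j=a_j+b_j-\kappa(a_j^*+b_j^*)$ vanishes for $j\le q$.

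Consider the differences $w_j-w_{j+1}$ for $j<q$. For $1\le k<\ell$, the step of $a$ at $kr$ cancels that of $-\kappa b^*$. The step of $b$ at $q-kr$ cancels that of $-\kappa a^*$ at $p-(k+1)r=q-kr$. The remaining steps are at $\ell r\ge q$ and at $p-r=q$, and do not contribute. So $w$ is constant. Finally,

$$w_1=\sum_{k=1}^{\ell}\kappa^{2(\ell-k)}\Big\{1-\frac{(1+\kappa)kr}p\Big\}+\sum_{k=1}^{\ell-1}\kappa^{2(\ell-k)-1}\Big\{\frac{(1+\kappa)kr}q-\kappa\Big\}=1-\Psi(\kappa)=0 .$$

(ii) For $N=p$ or $q$, define the affine map of the plane

$$R_N(x,y)=\big(N-x,\ 1-x/N+\kappa(y-x/N)\big).$$

Starting from $P_0=(0,0)$, let $Q_k=R_qP_k$ and $P_{k+1}=R_pQ_k$ for $0\le k<\ell$. Then $P_k=(kr,u_k)$ and $Q_k=(q-kr,1-v_k)$, where $u_0=v_0=0$ and

$$u_k=(1+\kappa)kr/p-\kappa v_{k-1},\qquad v_k=(1+\kappa)kr/q-\kappa u_k .$$

Solving the recursion gives $u_\ell=\Psi(\kappa)=1$.

All these points have height at most one. To see this, note that for $1\le k<\ell$,

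$$v_k-v_{k-1}=\frac{(1+\kappa)r}p\Big(\frac pq-\kappa\Big)\sum_{i=0}^{k-1}\kappa^{2i},$$

$$u_{k+1}-u_k=\frac{(1+\kappa)r}p\Big\{1-\Big(\frac pq-\kappa\Big)\sum_{i=0}^{k-1}\kappa^{2i+1}\Big\}.$$

The first difference is positive. For the second, $kr<q$ gives $p/q-\kappa<(1-\kappa)+1/k$. Also,

$$(1-\kappa)\sum_{i=0}^{k-1}\kappa^{2i+1}\le\frac{1-\kappa^{2k}}2,\qquad\frac1k\sum_{i=0}^{k-1}\kappa^{2i+1}\le\frac{1+\kappa^{2k}}2,$$

the latter by convexity of $x\mapsto\kappa^x$. Hence the $u_k$ are non-decreasing, and $u_k\le u_\ell=1$.

Let $S$ be the least concave function on $[0,p]$ lying above the points $P_k$, $Q_k$ and $(p,1)$. Since $Q_0=(q,1)$, it has $S(0)=0$ and equals one on $[q,p]$. It is piecewise linear with corners at integers. Thus $S(j)=\sum_{k\le q}c_k\min(j,k)$, where $c_k=2S(k)-S(k-1)-S(k+1)\ge0$.

The map $R_N^2$ moves each point vertically toward the line $y=x/N$ without crossing it, and this line lies under $S$ on $[0,N]$. Therefore $R_pP_{k+1}=R_p^2Q_k$ lies under $S$. So does $R_pQ_k=P_{k+1}$, and $R_p$ interchanges $(0,0)$ and $(p,1)$. Since $R_p$ is affine and preserves the downward direction, it maps the whole region under $S$ into itself. This says that $f(j)\ge\kappa f(p-j)$.

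In the same way, $R_qP_k=Q_k$ and $R_qQ_k=R_q^2P_k$ for $k<\ell$. These points generate the region under $S$ over $[0,q]$, and so $g(j)\ge\kappa g(q-j)$.

It remains to consider admissibility. Let $r<q$. If the weights were not admissible, then $S(x)=x/q$ on $[0,q]$. The point $Q_{\ell-1}$, which has abscissa $s$, would have height at most $s/q$. Applying $R_p$ would give $u_\ell\le1-(s/p)(1-\kappa r/q)<1$, a contradiction.

If $r\ge q$, the construction gives $c=(0,\ldots,0,1/q)$. This is admissible for $q=1$. For $q>1$, change $c_1,\ldots,c_{q-1}$ to a common value $\epsilon>0$. Then $g(j)=\epsilon j(q-j)/2=g(q-j)$, while the ratios $f(j)/f(p-j)$ tend to their former values as $\epsilon\to0$. $\square$

**Proof of Theorem 4.3:** By equivariance, take $A_0=I$ and $B_0=I$. By Lemma 4.1.i, the increment $\rho_c(e^{tU}X_1e^{tV})-\rho_c(X_1)$ is bounded, uniformly in $X_1$, for bounded $t\xi$. Its expected derivative at $t=0$ is linear in $(U,V)$ and invariant under orthogonal conjugation. It is therefore a combination of ${\rm trace}\,U$ and ${\rm trace}\,V$, and so is zero.

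For a fixed direction, all minors of $X_1$ in the eigenbases are almost surely nonzero. The slopes of the increment at $\pm\infty$ are then $\Lambda(\xi)>0$ and $-\Lambda(-\xi)<0$. Being analytic and convex, the increment is strictly convex, and its expectation is positive for $t>0$.

By the uniform strong law of large numbers, for any fixed $t>0$, almost surely $L(e^{-2tU},e^{-2tV})>L(I,I)$ for all unit $\xi$ once $n$ is large. By convexity, the estimate then lies inside this sphere. Since $t$ is arbitrary, the result follows. $\square$
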